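\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YW}{\mathrm{YW}}
\newcommand{\COMB}{\mathrm{COMB}}
\newcommand{\cF}{\mathcal{F}}

\title{\textbf{\large Polyhedral realizations and Young walls of classical affine types:\\
a row-by-row proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-30pt}

\begin{abstract}
Let $\mathfrak{g}$ be an affine Lie algebra of type $A^{(1)}_{n-1}$, $B^{(1)}_{n-1}$,
$C^{(1)}_{n-1}$, $D^{(1)}_{n-1}$, $A^{(2)}_{2n-2}$, $A^{(2)}_{2n-3}$ or $D^{(2)}_{n}$.
Kanakubo proved that, for an adapted sequence, the inequalities of the polyhedral
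realizations of $B(\infty)$ and $B(\lambda)$ can be read off from proper Young walls and
pairs of truncated walls. We give a short proof which treats the seven types together.
Properness of a wall is an interlacing condition on the lengths of its rows, and one
telescoping sum turns this condition into a closed formula for the linear form of the wall.
As an application, we recover Kanakubo's description of the functions $\varepsilon_k^*$.
\end{abstract}

\section{Introduction}

Crystal bases \cite{K1} reduce many questions on representations of a quantum group
$U_q(\mathfrak{g})$ to combinatorics, once a concrete model has been chosen. Two such models
appear in this paper. Young walls were introduced by Kang \cite{Kang} for the level one
crystals of classical affine types, and were extended to higher levels in \cite{KL}.
Polyhedral realizations, due to Nakashima and Zelevinsky \cite{NZ,N99}, are the images of
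embeddings $\Psi_\iota:B(\infty)\hookrightarrow\ZZ^\infty$ and
$\Psi^{(\lambda)}_\iota:B(\lambda)\hookrightarrow\ZZ^\infty$ attached to a sequence $\iota$
of indices. Under a positivity hypothesis, their defining inequalities are generated by
certain operators $S'$. The difficulty is to verify the hypothesis and to determine what the
operators generate.

For adapted sequences $\iota$, this was done for $B(\infty)$ in the finite classical types in
\cite{KaN}, and for both crystals in four affine types in \cite{Ka1,Ka2}. In \cite{Ka3},
Kanakubo settled all classical affine types. To a wall $Y$ of the Langlands dual type, that
paper attaches a linear form $L_{s,k}(Y)$, a signed sum over the admissible slots and
removable blocks of $Y$. It uses these forms to describe
\begin{center}
(I) ${\rm Im}(\Psi_\iota)$,\qquad (II) ${\rm Im}(\Psi^{(\lambda)}_\iota)$,\qquad
(III) the functions $\varepsilon_k^*$ on $B(\infty)$
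\end{center}
(\cite[Theorems 4.7, 4.10, 4.13]{Ka3}). The description (I) was later used in \cite{Ka4} to
compare polyhedral and monomial realizations. The proof in \cite{Ka3} follows the change of
$L_{s,k}(Y)$ when one block is added. It takes seven propositions, which run through the
shapes of the new block and the configurations around it and rely in part on a similar
analysis in \cite{Ka1}. Type $A^{(1)}_{n-1}$ is quoted from \cite{Ka1,Ka2}, and (II) requires
a further type-by-type calculation.

In this paper, we prove (I), (II) and (III) in full without comparing neighboring walls.
We fix one wall and show directly that
\begin{equation}\label{intro}
L_{s,k}(Y)=x_{s,k}-\sum_{b\in Y}\beta_b ,
\end{equation}
where the $\beta_b$ are the forms which the operators $S'$ add or subtract. The point is to
read $Y$ by rows rather than by columns. The lengths of consecutive rows differ by $0$ or
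$1$, so the right-hand side telescopes in each row, and what survives at the end of the row
is the contribution of its admissible slots and removable blocks. Type $A^{(1)}_{n-1}$ needs
no separate argument, since a Young diagram is a pair of truncated walls. Nor do the ``boxes''
occurring in (II), which turn out to be the walls with one column.

The statements and the notion of truncated wall are Kanakubo's, and so is the induction which
ends the proof of Proposition \ref{orbit}. For Young diagrams, (\ref{intro}) is a form of the
well-known identity
\[
1-(1-q_1)(1-q_2)\sum_{\text{boxes}}q_1^iq_2^h
=\sum_{\text{addable}}q_1^iq_2^h-q_1q_2\sum_{\text{removable}}q_1^iq_2^h,
\]
familiar from the $K$-theory of quiver varieties (cf.\ \cite{VV}), and cutting a diagram along
its diagonal is the notation of Frobenius. Apart from the existence of the embeddings, we
quote only Theorem \ref{criteria}. It is valid for every symmetrizable Kac-Moody algebra, does
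not involve walls, and is also the starting point of \cite{Ka3}.

Sect.2 recalls the operators $S'$ and Theorem \ref{criteria}. In Sect.3, we define the walls
and describe them by their rows. The three theorems are stated in Sect.4. In Sect.5, we prove
(\ref{intro}) and determine the sets generated by the operators $S'$. The theorems are deduced
in Sect.6.

\section{Polyhedral realizations}

\subsection{Notation}

Let $(a_{i,j})_{i,j\in I}$ be the Cartan matrix of $\mathfrak{g}$, where $I=\{1,\dots,n\}$ and
$a_{i,j}=\langle h_i,\alpha_j\rangle$. We write $P^+$ for the set of dominant integral
weights, and $N(k):=\{j\in I\mid a_{k,j}<0\}$ for the set of neighbors of $k$. As usual,
$\varepsilon_k^*=\varepsilon_k\circ *$, where $*$ is Kashiwara's involution of $B(\infty)$.

We fix a sequence $\iota=(\dots,i_2,i_1)$ in which $i_r\neq i_{r+1}$ and every index occurs
infinitely often. Let $\ZZ^\infty$ be the set of finitely supported integer sequences
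$\mathbf{a}=(\dots,a_2,a_1)$, and let $\Psi_\iota:B(\infty)\hookrightarrow\ZZ^\infty$ and
$\Psi_\iota^{(\lambda)}:B(\lambda)\hookrightarrow\ZZ^\infty$ ($\lambda\in P^+$) be the
embeddings of \cite{K2,NZ,N99}. We identify $B(\infty)$ with its image.

Throughout, $\iota$ is {\it adapted} \cite{KaN}: any two neighbors $j,k$ occur alternately in
$\iota$. Put $p_{j,k}:=1$ if $j$ occurs first in $i_1,i_2,\dots$, and $p_{j,k}:=0$ otherwise.
Thus $p_{j,k}+p_{k,j}=1$. We set
\[
J_k:=\{j\in N(k)\mid p_{j,k}=1\}.
\]
If $i_r$ is the $m$-th occurrence of $t$, the coordinate function $\mathbf{a}\mapsto a_r$ is
denoted by $x_{m,t}$. These variables are ordered by $r$. For $m\le0$ we put $x_{m,t}:=0$, and
for all $m\in\ZZ$,
\begin{equation}\label{beta}
\beta_{m,t}:=x_{m,t}+x_{m+1,t}+\sum_{j\in N(t)}a_{t,j}\,x_{m+p_{j,t},j}.
\end{equation}
For $m\geq1$, the last variable of $\beta_{m,t}$ is $x_{m+1,t}$, by adaptedness. For $m\le0$
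we have
\begin{equation}\label{xi}
\beta_{m,t}=0\quad(m<0),\qquad
-\beta_{0,k}=-x_{1,k}-\sum_{j\in J_k}a_{k,j}x_{1,j}=:\xi^{(k)}.
\end{equation}
For $\lambda\in P^+$, let $\lambda^{(k)}:=\langle h_k,\lambda\rangle+\xi^{(k)}$.

\subsection{Procedures}

Let $m\geq1$ and $t\in I$, and let $c$ be the coefficient of $x_{m,t}$ in a linear form
$\varphi$. Define
\[
S'_{m,t}\varphi:=
\begin{cases}
\varphi-\beta_{m,t}&\text{if }c>0,\\
\varphi+\beta_{m-1,t}&\text{if }c<0\text{ and }m\geq2,\\
\varphi&\text{otherwise}.
\end{cases}
\]
The operator $\widehat{S}'_{m,t}$ acts on forms with a constant term by the same rule, with
one exception: $\widehat{S}'_{1,t}\varphi:=\varphi-\lambda^{(t)}$ if $c<0$.

Let $\Xi'(\varphi)$ be the smallest set which contains $\varphi$ and is stable under all
$S'_{m,t}$, and put $\Xi'_\iota:=\bigcup_{s\geq1,\,k\in I}\Xi'(x_{s,k})$. Let
$\Xi'_\iota[\lambda]$ be the smallest set which contains all $x_{s,k}$ ($s\ge1$) and all
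$\lambda^{(k)}$ and is stable under all $\widehat{S}'_{m,t}$. Consider the following property
of a form:
\begin{center}
(P)\quad none of the variables $x_{1,t}$ $(t\in I)$ has a negative coefficient.
\end{center}
The {\it $\Xi'$-positivity condition} requires (P) for all elements of $\Xi'_\iota$. The
{\it $\Xi'$-strict positivity condition} requires it also for all elements of
$\Xi'(\xi^{(k)})\setminus\{\xi^{(k)}\}$, $k\in I$. The pair $(\iota,\lambda)$ is
{\it $\Xi'$-ample} if all elements of $\Xi'_\iota[\lambda]$ have non-negative constant terms.
We use the criteria of \cite{NZ,N99} in the following version.

\begin{thm}[{\cite[Sect.2.4]{Ka1}, \cite[Sect.2.5, 2.6]{Ka2}}]\label{criteria}\
\begin{enumerate}
\item[$(1)$] Under the $\Xi'$-positivity condition, ${\rm Im}(\Psi_\iota)$ is the set of
$\mathbf{a}\in\ZZ^\infty$ on which all forms in $\Xi'_\iota$ are non-negative.
\item[$(2)$] If $(\iota,\lambda)$ is $\Xi'$-ample, ${\rm Im}(\Psi^{(\lambda)}_\iota)$ is the
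set of $\mathbf{a}\in\ZZ^\infty$ on which all forms in $\Xi'_\iota[\lambda]$ are non-negative.
\item[$(3)$] Under the $\Xi'$-strict positivity condition,
$\varepsilon_k^*(\mathbf{a})=\max\{-\varphi(\mathbf{a})\mid\varphi\in\Xi'(\xi^{(k)})\}$ for
$k\in I$ and $\mathbf{a}\in{\rm Im}(\Psi_\iota)$.
\end{enumerate}
\end{thm}

\section{Young walls and their rows}

\subsection{Periodic patterns}

A {\it cell} is a unit cube of space, to be filled with colored blocks in a prescribed way.
We write $t$ for a cell holding one block of color $t$, $\frac{t}{t}$ for a cell holding a
lower and an upper $t$-block of half height, and $t|u$ for a cell holding a front and a back
block of half thickness, of colors $t$ and $u$ in some order. Cells of the last two kinds are
called {\it split}. For $\mathfrak{g}$ of type $X^L$ one uses the stacking pattern of type
$X$, which repeats the following period in both directions.
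\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}\hline
type $X^L$ of $\mathfrak{g}$ & $X$ & one period\\ \hline
$A^{(1)}_{n-1}$ $(n\ge2)$ & $A^{(1)}_{n-1}$ & $1,\,2,\dots,n$\\
$D^{(2)}_{n}$ $(n\ge3)$ & $C^{(1)}_{n-1}$ & $1,\,2,\dots,n-1,\,n,\,n-1,\dots,2$\\
$A^{(2)}_{2n-2}$ $(n\ge3)$ & $A^{(2)\dagger}_{2n-2}$ &
  $\frac11,\,2,\dots,n-1,\,n,\,n-1,\dots,2$\\
$C^{(1)}_{n-1}$ $(n\ge3)$ & $D^{(2)}_{n}$ &
  $\frac11,\,2,\dots,n-1,\,\frac nn,\,n-1,\dots,2$\\
$B^{(1)}_{n-1}$ $(n\ge4)$ & $A^{(2)}_{2n-3}$ & $1|2,\,3,\dots,n-1,\,n,\,n-1,\dots,3$\\
$A^{(2)}_{2n-3}$ $(n\ge4)$ & $B^{(1)}_{n-1}$ &
  $1|2,\,3,\dots,n-1,\,\frac nn,\,n-1,\dots,3$\\
$D^{(1)}_{n-1}$ $(n\ge5)$ & $D^{(1)}_{n-1}$ &
  $1|2,\,3,\dots,n-2,\,(n-1)|n,\,n-2,\dots,3$\\ \hline
\end{tabular}
\end{center}
The Dynkin diagrams are numbered as in \cite{Ka3}. Comparing them with the table, one sees
the following; conversely, (F1) and (F2) recover the Cartan matrix from the table.
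\begin{enumerate}
\item[(F1)] The two cells adjacent to an unsplit cell $t$ together hold $-a_{t,j}$ blocks of
color $j$ for each $j\in N(t)$, and no other blocks.
\item[(F2)] The two cells adjacent to a split cell are unsplit and have the same color $j$.
Each color $t$ of the split cell satisfies $N(t)=\{j\}$ and $a_{t,j}=-1$.
\item[(F3)] If $|N(t)|\geq2$, the two cells adjacent to a cell $t$ have no color in common.
\end{enumerate}

Call $k\in I$ {\it split} if it is a color of a split cell. Outside type $A^{(1)}_{n-1}$, the
split and unsplit indices are those of class $1$ and class $2$ in \cite{Ka3}. Start at the
first cell of the period containing $k$ and read the pattern to the right or to the left. We
call the resulting sequences of cells $C=(C_0,C_1,\dots)$ the {\it supporting} and the
{\it covering ray} of $k$. They coincide when $k$ is split. (In \cite{Ka3}, the covering
pattern is read to the right from the second occurrence of $k$. This is the same sequence, as
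the last six patterns are symmetric.)

\subsection{Proper Young walls and truncated walls}

Given a ray $C$ of $k$, form an array of cells $(\ell,i)$ with $\ell,i\geq0$. The row $\ell$
is counted from the bottom and the column $i$ from the right. Every cell of row $\ell$ is a
copy of $C_\ell$. In a row of cells $t|u$, the color in front alternates with $i$. In the cell
$(0,0)$ it is $k$; which color starts the alternation in higher rows plays no role. If $k$ is
unsplit, the cells of row $0$ are replaced by $\frac kk$. The {\it ground state} consists of
all lower halves, or all back halves, in row $0$.

\begin{defn}[\cite{Kang,Ka3}]\label{wall}
A {\it proper wall} on $C$ consists of the ground state and finitely many further blocks of
the array, subject to three rules.
\begin{enumerate}
\item[(W1)] A non-empty cell in a row $\ell\geq1$ stands on a filled cell, and an upper half
stands on the lower half.
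\item[(W2)] The space immediately to the right of a block in a column $i\geq1$ is occupied.
\item[(W3)] Full columns have distinct heights. Here a column is {\it full} if its highest
non-empty cell is filled.
\end{enumerate}
For split $k$, let $\YW_k$ be the set of proper walls on the ray of $k$ (the {\it proper Young
walls}). For unsplit $k$, let $\YW_k$ be the set of pairs of proper walls, one on each ray,
with the same number of filled cells in row $0$ (the {\it pairs of truncated walls}).
\end{defn}

In a pair, the two upper halves in the cells $(0,i)$ are added and removed together; they
form a ``$k$-pair'' in the terminology of \cite{Ka3}. We therefore forget the ground state and
regard them as one unsplit $k$-block, so that the two walls share row $0$. In all cases we
identify $Y\in\YW_k$ with its finite set of blocks outside the ground state, and simply call
it a wall. The ground state wall $Y_{\Lambda_k}$ is then $\emptyset$.

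\subsection{Rows}

Let $f_\ell$ be the number of filled cells in row $\ell$, and for $\ell\geq1$ let $g_\ell$ be
the number of non-empty cells. By (W1) and (W2), each row has the following {\it shape}: from
the right, first come the filled cells, then the half-filled cells, all occupied on the same
side (lower, front or back), and then the empty cells. Given this shape, (W1) says
$g_{\ell+1}\le f_\ell$, and $f_\ell-g_{\ell+1}$ is the number of full columns ending in row
$\ell$. Hence the walls are exactly the finite configurations whose rows have this shape and
satisfy
\begin{equation}\label{interlace}
f_\ell-g_{\ell+1}\in\{0,1\}\qquad(\ell\geq0),
\end{equation}
on each of the two rays if $k$ is unsplit.

Let $o$ be the $k$-block which fills the cell $(0,0)$. For split $k$, let $o'$ be the block of
the cell $(1,0)$. Taking $f_0=0$ or $g_1=0$ in (\ref{interlace}), we get
\begin{equation}\label{small}
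o\notin Y\ \Longrightarrow\ Y=\emptyset,\qquad\qquad
o'\notin Y\ \Longrightarrow\ Y\subset\{o\}.
\end{equation}

\begin{rem}\label{typeA}
In type $A^{(1)}_{n-1}$, the set $\YW_k$ of \cite{Ka3} consists of Young diagrams, in which the
box in column $i\geq0$ at height $h\geq0$ has color $k+h-i$ modulo $n$. Move this box to the
cell $(|h-i|,\min\{i,h\})$, on the supporting ray if $h\geq i$ and on the covering ray if
$h\le i$. Colors are preserved and diagonals become rows. The condition defining a Young
diagram now says that a block in $(\ell,i)$ forces blocks in $(\ell-1,i)$ and $(\ell+1,i-1)$
whenever these cells exist. This means that the rows are initial segments satisfying
(\ref{interlace}). So Definition \ref{wall} gives the same objects, block for block.
\end{rem}

\section{Inequalities in terms of Young walls}

\subsection{Linear forms}

Fix $k\in I$ and $s\in\ZZ$. On each ray of $k$, define integers $P(\ell,t)$, for $t$ a color of
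$C_\ell$, by
\begin{equation}\label{P}
P(0,k)=0,\qquad P(\ell+1,j)=P(\ell,t)+p_{j,t}
\quad(t\text{ in }C_\ell,\ j\text{ in }C_{\ell+1}).
\end{equation}
These equations are consistent: by (F2), crossing a split cell adds $p_{t,j}+p_{j,t}=1$ for
either color $t$. To a block $b$ of color $t$ in the cell $(\ell,i)$ of the array, we attach
\[
m(b):=s+P(\ell,t)+i,\qquad x_b:=x_{m(b),t},\qquad x_b^+:=x_{m(b)+1,t},\qquad
\beta_b:=\beta_{m(b),t},
\]
and we call $m(b)$ its {\it index}. This is the assignment of \cite[Sect.4.1, 4.3]{Ka3}, with
rows renumbered from $0$, and read through Remark \ref{typeA} in type $A^{(1)}_{n-1}$. Let
$Z_{\ell,i}$ be the sum of $x_b$ over the one or two blocks which the cell $(\ell,i)$ can hold.

We have $m(o)=s$, and every other block $b$ of a wall satisfies
\begin{equation}\label{bound}
m(b)\geq s+\min_{j\in N(k)}p_{j,k}\geq s.
\end{equation}
In the rows $\ell\geq1$ this is clear from (\ref{P}). In row $0$ we have $i\geq1$, and $m(b)$
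is either $s+i$ or, if $b$ has color $k'\neq k$ and $N(k)=\{j\}$, it is
$s+i+p_{j,k}-p_{j,k'}$.

For $Y\in\YW_k$, we call $b\notin Y$ an {\it admissible slot} if $Y\cup\{b\}\in\YW_k$, and
$b\in Y$ a {\it removable block} if $Y\setminus\{b\}\in\YW_k$. Such a $b$ is {\it double} if
it has half height and the two halves of its cell can be added, respectively removed,
together. Put $c_b:=2$ if $b$ is double and $c_b:=1$ otherwise, and define
\begin{equation}\label{L}
L_{s,k}(Y):=\sum_{b\text{ admissible}}c_b\,x_b-\sum_{b\text{ removable}}c_b\,x_b^+ .
\end{equation}
This is the form $L^X_{s,k,\iota}(Y)$ of \cite{Ka3}.

\subsection{Description of $B(\infty)$}

In the three theorems below, $\mathfrak{g}$ is of any type in the table and $\iota$ is any
adapted sequence. Set $\COMB[\infty]:=\{L_{s,k}(Y)\mid s\geq1,\ k\in I,\ Y\in\YW_k\}$.

\begin{thm}\label{main1}
We have $\Xi'(x_{s,k})=L_{s,k}(\YW_k)$ for all $s\geq1$ and $k\in I$. The $\Xi'$-positivity
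condition holds, and
\[
{\rm Im}(\Psi_\iota)=\{\mathbf{a}\in\ZZ^\infty\mid
\varphi(\mathbf{a})\geq0\text{ for all }\varphi\in\COMB[\infty]\}.
\]
\end{thm}

\begin{ex}
We take the wall $Y_4$ of \cite[Example 4.9]{Ka3}. Here $\mathfrak{g}$ has type $A^{(2)}_5$,
$\iota=(\dots,1,3,4,2,1,3,4,2)$ and $k=3$, so the rays are $(3,\frac44,3,\dots)$ and
$(3,1|2,3,\dots)$. The wall $Y$ consists of $o$, the lower $4$-block above it on the first ray,
and the $1$-block above it on the second. Their indices are $s$, $s+1$ and $s$. Both half
blocks are removable. The admissible slots are their complementary halves and the cell
$(0,1)$. Hence
\[
L_{s,3}(Y)=x_{s+1,4}+x_{s+1,2}+x_{s+1,3}-x_{s+2,4}-x_{s+1,1}
=x_{s,3}-\beta_{s,3}-\beta_{s+1,4}-\beta_{s,1}.
\]
\end{ex}

\subsection{Descriptions of $B(\lambda)$ and $\varepsilon_k^*$}\label{comb}

For a ray $C$ of an unsplit index $k$, take $s=0$ and put
\[
{\rm Box}(C):=\{Z_{\ell,0}-Z_{\ell-1,1}\mid \ell\geq1\}\cup
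\{x_{b'}-x_b^+\mid \{b,b'\}\text{ the halves of a split cell }(\ell,0)\}.
\]
These are the forms written as boxes in \cite[Sect.4.4]{Ka3}. Define a set $\COMB_k[0]$ as
follows. In (3)--(5) it is assumed that $\emptyset\neq J_k\neq N(k)$, so that $k$ is unsplit,
and $e\in N(k)$ denotes the color of a block of half thickness.
\begin{enumerate}
\item[(1)] If $J_k=\emptyset$, it is $\{-x_{1,k}\}$.
\item[(2)] If $J_k=N(k)$, it is $\{L_{0,k}(Y)\mid Y\in\YW_k,\ |Y|\geq1\}$.
\item[(3)] If $J_k$ is the set of colors of $C_1$ for a ray $C$ of $k$, it is ${\rm Box}(C)$.
\item[(4)] If $J_k=\{e\}$, it is $\{x_{1,e}-x_{1,k},\ -x_{2,e}\}$.
\item[(5)] If $J_k=N(k)\setminus\{e\}$, it is $\{L_{-1,e}(Y)\mid Y\in\YW_e,\ |Y|\geq2\}$.
\end{enumerate}
The only further possibility arises in type $D^{(1)}_4$, for $k=3$ and $|J_3|=2$. There we
rename the four outer vertices so that $J_3=\{4,5\}$, and use (3). Finally, put
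\[
\COMB_k[\lambda]:=\{\langle h_k,\lambda\rangle+\varphi\mid\varphi\in\COMB_k[0]\}.
\]
These are the sets $\COMB^X_{k,\iota}[\lambda]$ which are listed type by type in
\cite[Sect.4.4 and Appendix B]{Ka3}.

\begin{thm}\label{main2}
For every $\lambda\in P^+$, the pair $(\iota,\lambda)$ is $\Xi'$-ample, and
\[
{\rm Im}(\Psi^{(\lambda)}_\iota)=\Bigl\{\mathbf{a}\in\ZZ^\infty\Bigm|
\varphi(\mathbf{a})\geq0\text{ for all }
\varphi\in\COMB[\infty]\cup\bigcup_{k\in I}\COMB_k[\lambda]\Bigr\}.
\]
\end{thm}

\begin{thm}\label{main3}
The $\Xi'$-strict positivity condition holds, and for $k\in I$ and
$\mathbf{a}\in{\rm Im}(\Psi_\iota)$,
\[
\varepsilon_k^*(\mathbf{a})=\max\{-\varphi(\mathbf{a})\mid\varphi\in\COMB_k[0]\}.
\]
\end{thm}

\section{A closed formula and the action of $S'$}

\begin{prop}\label{key}
For all $s\in\ZZ$, $k\in I$ and $Y\in\YW_k$,
\[
L_{s,k}(Y)=x_{s,k}-\sum_{b\in Y}\beta_b .
\]
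\end{prop}

\begin{proof}
We distribute the right-hand side among the rows. Let $b$ be a block of color $t$ in the cell
$(\ell,i)$. By (\ref{P}) and $1-p_{t,j}=p_{j,t}$, a block of color $j$ in either of the cells
$(\ell+1,i)$ and $(\ell-1,i+1)$ has index $m(b)+p_{j,t}$. So for $\ell\geq1$, (\ref{beta}),
(F1) and (F2) give
\[
x_b+x_b^+-\beta_b=
\begin{cases}
Z_{\ell+1,i}+Z_{\ell-1,i+1}&\text{if the cell is unsplit},\\
Z_{\ell+1,i}=Z_{\ell-1,i+1}&\text{if the cell is split}.
\end{cases}
\]
For $\ell=0$ we get $Z_{1,i}$ in the same way, summed over the two rays if $k$ is unsplit.
Adding over the blocks of $Y$ in one cell, we find a rule which is the same for all kinds of
cells: {\it a non-empty cell with $\ell\geq1$ gives $Z_{\ell-1,i+1}$ to the row below, and a
filled cell gives $Z_{\ell+1,i}$ to each row directly above.} Therefore
$x_{s,k}-\sum_{b\in Y}\beta_b$ is the sum, over all rows, of
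\begin{equation}\label{R}
R_\ell:=\sum_{i<f_{\ell-1}}Z_{\ell,i}+\sum_{i<g_{\ell+1}}Z_{\ell,i+1}
-\sum_{b\in Y\text{ in row }\ell}(x_b+x_b^+).
\end{equation}
For $\ell=0$ the first sum is replaced by $x_{s,k}$, and if $k$ is unsplit the second sum is
taken once for each ray. Let $L_\ell$ be the part of (\ref{L}) coming from row $\ell$. We show
that $R_\ell=L_\ell$.

Fix the row and write $Z_i=Z_{\ell,i}$, $f=f_\ell$ and $\eta=f-g_{\ell+1}$. If the row has
half-filled cells, let $u_i$ be the variable $x_b$ of the half $b$ of cell $i$ on their
occupied side, and $v_i$ that of the other half, so that $Z_i=u_i+v_i$. The colors of the two
sides are equal or alternate with $i$. Hence the variables $x_b^+$ of these two halves are
$v_{i+1}$ and $u_{i+1}$, respectively.

\medskip\noindent
\underline{Rows $\ell\geq1$.}
Put $g=g_\ell$ and $\delta=f_{\ell-1}-g$. To the last sum in (\ref{R}), a filled cell
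contributes $Z_i+Z_{i+1}$, and a half-filled cell contributes $u_i+v_{i+1}=Z_i+v_{i+1}-v_i$.
Since $\delta,\eta\in\{0,1\}$, the sums telescope to
\begin{equation}\label{row}
R_\ell=\delta Z_g-\eta Z_f+(v_f-v_g),
\end{equation}
where the bracket is absent if $f=g$. On the other hand, by (\ref{interlace}), a change in
this row which preserves its shape gives a wall precisely when it obeys the following rule.
\begin{itemize}
\item[$(*)$] If $g$ changes, it goes up by one when $\delta=1$ and down by one when $\delta=0$.
If $f$ changes, it goes down by one when $\eta=1$ and up by one when $\eta=0$.
\end{itemize}

Suppose $f<g$. The shape allows four moves, none of them double: adding a half to cell $g$ on
the occupied side, emptying cell $g-1$, completing cell $f$, and removing from cell $f-1$ the
half on the other side. By $(*)$, their respective contributions are
\[
L_\ell=\delta u_g-(1-\delta)v_g+(1-\eta)v_f-\eta u_f ,
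\]
and this equals (\ref{row}).

Suppose $f=g$. Blocks can only be added to cell $f$, which raises $g$, or removed from cell
$f-1$, which lowers $f$. We check from $(*)$ that $L_\ell=(\delta-\eta)Z_f$.
\begin{itemize}
\item If $(\delta,\eta)=(0,0)$, there is no move.
\item If $(\delta,\eta)=(1,0)$, cell $f$ can be filled and nothing can be removed. There is one
unsplit slot, one double slot, or two slots of half thickness, and $L_\ell=Z_f$.
\item If $(\delta,\eta)=(0,1)$, cell $f-1$ can be emptied and nothing can be added. In the same
way, $L_\ell=-Z_f$.
\item If $(\delta,\eta)=(1,1)$, no cell can be filled or emptied. An unsplit row has no move.
In a split row, each color has one single admissible slot in cell $f$ and one single removable
block in cell $f-1$, and their terms cancel.
\end{itemize}

\noindent
\underline{Row $0$, $k$ split.}
The ground state carries the variables $u_i$, and $v_0=x_{s,k}$. The block of $Y$ in a cell
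$i<f$ contributes $v_i+u_{i+1}=Z_{i+1}+v_i-v_{i+1}$ to the last sum in (\ref{R}). Hence
$R_0=v_f-\eta Z_f=(1-\eta)v_f-\eta u_f$. This is $L_0$, because the only move is to raise $f$
if $\eta=0$ and to lower it if $\eta=1$.

\medskip\noindent
\underline{Row $0$, $k$ unsplit.}
Let $\eta,\eta'$ be the values of $f-g_1$ on the two rays. Since $Z_0=x_{s,k}$, the sums
telescope to
\begin{equation}\label{row0}
R_0=(1-\eta-\eta')Z_f .
\end{equation}
This is $L_0$, because $f$ can be raised exactly when $\eta=\eta'=0$ and lowered exactly when
$\eta=\eta'=1$.
\end{proof}

\begin{prop}\label{orbit}
Let $k\in I$, and let $s$, $Y_0\in\YW_k$ and $\varphi_0$ be as in one of the following cases:
\begin{enumerate}
\item[\rm(a)] $s\geq1$, $Y_0=\emptyset$, $\varphi_0=x_{s,k}$;
\item[\rm(b)] $s=0$, $Y_0=\{o\}$, $\varphi_0=\xi^{(k)}$;
\item[\rm(c)] $s=-1$, $Y_0=\{o,o'\}$, $\varphi_0=\xi^{(j)}$, where $k$ is split and
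$J_k=N(k)=\{j\}$.
\end{enumerate}
Let $\cF$ be the set of $Y\in\YW_k$ such that $\{b\in Y\mid m(b)\le0\}=Y_0$. Then
$\Xi'(\varphi_0)=L_{s,k}(\cF)$, and every element of this set other than $\varphi_0$ has
property {\rm(P)}.
\end{prop}

\begin{proof}
Write $L=L_{s,k}$. In case (c) we have $m(o')=0$, so $Y_0\in\cF$ in all cases. Proposition
\ref{key} and (\ref{xi}) give
\begin{equation}\label{expand}
L(Y)=\varphi_0-\sum_{b\in Y\setminus Y_0}\beta_b\qquad(Y\in\cF).
\end{equation}

Let $Y\in\cF$, and let $c$ be the coefficient of $x_{m,t}$ in $L(Y)$, where $m\geq1$. If $c>0$,
then by (\ref{L}) there is an admissible slot $b$ of color $t$ and index $m$. We have
$Y\cup\{b\}\in\cF$, and $S'_{m,t}L(Y)=L(Y\cup\{b\})$ by (\ref{expand}). If $c<0$, there is a
removable block $b$ of color $t$ and index $m-1$. For $m\geq2$ we get $Y\setminus\{b\}\in\cF$
and $S'_{m,t}L(Y)=L(Y\setminus\{b\})$. For $m=1$ the operator does nothing. In that case $b$
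has index $0$, so $b=o$ in (b) and $b=o'$ in (c), while (a) cannot occur; then (\ref{small}),
applied to $Y\setminus\{b\}$, forces $Y=Y_0$. Thus $\Xi'(\varphi_0)\subset L(\cF)$, and $L(Y)$
has property (P) whenever $Y\neq Y_0$.

Conversely, we show $L(Y)\in\Xi'(\varphi_0)$ by induction on $|Y|$, as in
\cite[Sect.6.1]{Ka3}. Let $Y\neq Y_0$. For $b\in Y\setminus Y_0$ we have
$m(b)\geq\max\{s,1\}$ by (\ref{bound}), so $x_b^+$ does not occur in $\varphi_0$. Since $x_b^+$
is the last variable of $\beta_b$, the last of all these $x_b^+$ has a negative coefficient in
(\ref{expand}). Among the variables $x_{m,t}$ with a negative coefficient, choose one with $m$
minimal. By (P), $m\geq2$. As above, there is $b$ with $Y\setminus\{b\}\in\cF$ and
$L(Y\setminus\{b\})=L(Y)+\beta_{m-1,t}$. By the minimality of $m$, the coefficient of
$x_{m-1,t}$ in this form is positive. Hence $L(Y)=S'_{m-1,t}L(Y\setminus\{b\})$, which
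completes the induction.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main1}}

In case (a) of Proposition \ref{orbit} we have $\cF=\YW_k$, by (\ref{bound}). Hence
$\Xi'(x_{s,k})=L_{s,k}(\YW_k)$, and all these forms, including $x_{s,k}$, have property (P).
So $\Xi'_\iota=\COMB[\infty]$, the $\Xi'$-positivity condition holds, and Theorem
\ref{criteria} (1) applies. \qed

\subsection{Proof of Theorems \ref{main2} and \ref{main3}}

The $\Xi'$-strict positivity condition is contained in cases (a) and (b) of Proposition
\ref{orbit}. We claim that
\begin{equation}\label{claim}
\Xi'(\xi^{(k)})=\COMB_k[0]\qquad(k\in I).
\end{equation}
To see this, we go through the list in subsection \ref{comb} and identify the set $\cF$.

\medskip\noindent
\underline{Case (1).} The form $\xi^{(k)}=-x_{1,k}$ is fixed by every $S'_{m,t}$.

\medskip\noindent
\underline{Case (2).} Use (b). By (\ref{bound}), all blocks other than $o$ have positive
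index, so $\cF$ consists of all non-empty walls.

\medskip\noindent
\underline{Cases (3) and (4).} Use (b). By (F3), the colors in $J_k$ occur in row $1$ of only
one ray $C$. On the other ray the blocks of the cell $(1,0)$ have index $0$. So a wall in $\cF$
has $g_1=0$ on that ray, and $f_0=1$ by (\ref{interlace}). In other words, it is a single
column on $C$. The other ray contributes nothing to $L_{0,k}$, because its $Z_{1,0}$ is zero.
By (\ref{row}), and (\ref{row0}) with $\eta'=1$, the form of the column is
\[
\begin{cases}
Z_{\ell,0}-Z_{\ell-1,1}&\text{if it ends with the filled cell }(\ell-1,0),\\
v_0-v_1=x_{b'}-x_b^+&\text{if it ends with the half $b$ of a cell }\{b,b'\}.
\end{cases}
\]
In case (3), all blocks above $o$ on $C$ have positive index. So every non-empty column lies
in $\cF$, and we obtain ${\rm Box}(C)$. In case (4), the cell $(1,0)$ of $C$ consists of an
$e$-block $b$ of index $1$ and a block $b'$ of index $0$. So $\cF=\{\{o\},\{o,b\}\}$, and the
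two forms are $x_{1,e}-x_{1,k}$ and $-x_{2,e}$.

\medskip\noindent
\underline{Case (5).} Here $J_e=N(e)=\{k\}$, and we use (c) for $\YW_e$. The ray of $e$ begins
with $e|e',\,k$. By (F1) and (F3), $e'$ and the colors $t$ of row $2$ lie in $J_k$. Thus
$P(0,e')=P(1,k)=1$ and $P(2,t)=2$. With $s=-1$, the block of a wall in the cell $(0,i)$ has
index $i-1$ for even $i$ and $i$ for odd $i$, the block in $(1,i)$ has index $i$, and all
higher blocks have positive index. So only $o$ and $o'$ have index $\le0$. By (\ref{small}),
$\cF$ is the set of walls with at least two blocks.

\medskip
This proves (\ref{claim}). The remaining case in type $D^{(1)}_4$ is included, since renaming
the outer vertices preserves the Cartan matrix and hence the construction of
$\Xi'(\xi^{(3)})$. Theorem \ref{main3} now follows from Theorem \ref{criteria} (3).

Finally, $\widehat{S}'_{m,t}$ acts as $S'_{m,t}$ and keeps the constant term, unless $m=1$ and
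the coefficient of $x_{1,t}$ is negative. By strict positivity and (\ref{xi}), the only such
exception on $\COMB[\infty]\cup\bigcup_k\COMB_k[\lambda]$ is
$\widehat{S}'_{1,k}\lambda^{(k)}=0$, in place of $S'_{1,k}\xi^{(k)}=\xi^{(k)}$. Therefore
\[
\Xi'_\iota[\lambda]=\COMB[\infty]\cup\bigcup_{k\in I}\COMB_k[\lambda]\cup\{0\}.
\]
The constant terms are $0$ and $\langle h_k,\lambda\rangle\geq0$. So $(\iota,\lambda)$ is
$\Xi'$-ample, and Theorem \ref{criteria} (2) gives Theorem \ref{main2}. \qed

\begin{thebibliography}{99}

\bibitem{Ka1} Y.~Kanakubo, Polyhedral realizations for $B(\infty)$ and extended Young diagrams,
Young walls of type $A^{(1)}_{n-1}$, $C^{(1)}_{n-1}$, $A^{(2)}_{2n-2}$, $D^{(2)}_{n}$,
Algebr. Represent. Theory 26 (2023); arXiv:2110.14140.

\bibitem{Ka2} Y.~Kanakubo, Polyhedral realizations for crystal bases of integrable highest
weight modules and combinatorial objects of type $A^{(1)}_{n-1}$, $C^{(1)}_{n-1}$,
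$A^{(2)}_{2n-2}$, $D^{(2)}_{n}$, Lett. Math. Phys. 113 (2023); arXiv:2301.05800.

\bibitem{Ka3} Y.~Kanakubo, Polyhedral realizations for crystal bases and Young walls of
classical affine types, arXiv:2403.01190.

\bibitem{Ka4} Y.~Kanakubo, A conjecture on monomial realizations and polyhedral realizations
for crystal bases, arXiv:2503.06417.

\bibitem{KaN} Y.~Kanakubo, T.~Nakashima, Adapted sequence for polyhedral realization of crystal
bases, Comm. Algebra 48 (2020), 4732--4766.

\bibitem{Kang} S.-J.~Kang, Crystal bases for quantum affine algebras and combinatorics of Young
walls, Proc. London Math. Soc. (3) 86 (2003), 29--69.

\bibitem{KL} S.-J.~Kang, H.~Lee, Higher level affine crystals and Young walls,
Algebr. Represent. Theory 9 (2006), 593--632.

\bibitem{K1} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping
algebras, Duke Math. J. 63 (1991), 465--516.

\bibitem{K2} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character
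formula, Duke Math. J. 71 (1993), 839--858.

\bibitem{N99} T.~Nakashima, Polyhedral realizations of crystal bases for integrable highest
weight modules, J. Algebra 219 (1999), 571--597.

\bibitem{NZ} T.~Nakashima, A.~Zelevinsky, Polyhedral realizations of crystal bases for
quantized Kac-Moody algebras, Adv. Math. 131 (1997), 253--278.

\bibitem{VV} M.~Varagnolo, E.~Vasserot, On the $K$-theory of the cyclic quiver variety,
Internat. Math. Res. Notices (1999); arXiv:math/9902091.

\end{thebibliography}

\end{document}
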